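\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}
\numberwithin{equation}{section}

\newcommand{\es}{\emptyset}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mbW}{\mathbf{W}}
\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbE}{\mathbb{E}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\one}{\mathbf{1}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\title[Asymptotic elimination of linear orders]
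{Asymptotic elimination of linear orders in sparse random structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In finite model theory and database theory a formula is called {\em order-invariant} if it may refer to a linear order of the domain but its truth value does not depend on which order is used. Such formulas are strictly more expressive than first-order formulas. Shelah and Spencer proved that first-order logic has a zero-one law on the random graph $G(n, n^{-\alpha})$ if $\alpha$ is irrational. We prove that the same holds for order-invariant first-order logic. Moreover, every order-invariant formula is almost surely equivalent, for all parameters at once, to a first-order formula without order.

These results are obtained by asymptotically eliminating an aggregation function, namely the arithmetic mean of the truth values of a formula over all linear orders of the domain. We show that, with probability tending to 1, this mean is close to a number determined by the size of the domain and the isomorphism type of a bounded closed set containing the parameters. The elimination works for every finite relational signature, under an irrationality condition on the exponents, and with arbitrary circuits of bounded depth and polynomial size in place of formulas. It follows that no isomorphism-invariant graph property in $\AC$ has a threshold at an irrational exponent.
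\end{abstract}

\maketitle

\section{Introduction}

\subsection{Order invariance and aggregation}

A finite structure that is stored in a computer comes with a linear order of its elements. A query may use this order, but its answer should be the same for all orders. This requirement can be described by an aggregation function.

\begin{defin}\label{order mean} {\bf (Order mean)}
Let $\varphi(\bar{x})$ be a first-order formula over $\sigma \cup \{<\}$, let $\mcA$ be a $\sigma$-structure with $n$ elements and let $\bar{a}$ be a tuple from $\mcA$. The {\em order mean} of $\varphi(\bar{a})$ in $\mcA$ is the arithmetic mean of the truth values (0 or 1) of $\varphi(\bar{a})$ in the $n!$ expansions of $\mcA$ by a linear order. We call $\varphi$ {\em order-invariant} if this mean is 0 or 1 for all finite $\mcA$ and all $\bar{a}$. In that case $\mcA \models \varphi(\bar{a})$ means that it is 1.
\end{defin}

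\noindent
By an example of Gurevich, some order-invariant sentences are not equivalent, on finite structures, to any first-order sentence without order \cite[Chapter~5]{Lib}. No useful Ehrenfeucht--Fra\"iss\'e game is known for this logic, and this makes its expressive power hard to bound. See \cite{Sch} for a survey.

\subsection{Sparse random structures}

We consider random structures with domain $[n] = \{1, \ldots, n\}$ in which every instance of a relation symbol $R$ holds independently with probability $n^{-\alpha_R}$, where $\alpha_R > 0$. The basic example is the graph $G(n, n^{-\alpha})$. Shelah and Spencer \cite{SS} showed that if $0 < \alpha < 1$, then first-order logic has a zero-one law on this graph exactly when $\alpha$ is irrational. Their law is sensitive to the choice of logic. It fails for least fixed point logic and for finite variable infinitary logic (see \cite{Sh17}). It also fails if an order may be used without restriction (Example~\ref{example half}).

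\subsection{Problems and results}

We address two questions. Does the law of Shelah and Spencer hold for order-invariant first-order logic? And does an invariantly used order make it possible to define new relations in a typical sparse random structure? As far as we know, neither question has been answered before for any irrational $\alpha \in (0, 1)$.

Our main result is stated in a form that Koponen and Weitk\"amper \cite{KW} developed for logics with aggregation functions. They show that an aggregated value is, with high probability and for all parameters simultaneously, close to a number that depends only on the type of the parameters. The aggregation can then be replaced by a finite case distinction, called a basic probability formula, and a limit law follows. We prove an analogous statement for the order mean. In \cite{KW} the aggregation is over tuples of elements, and concentration comes from independence between the tuples. The $n!$ terms of an order mean have no such independence, so most of our work goes into proving concentration in another way.

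The main result, Theorem~\ref{main theorem}, eliminates the order mean under the assumption that no nonempty sum of exponents $\alpha_R$ is an integer. It has the following consequences.
\begin{itemize}
\item Every order-invariant formula is almost surely equivalent to a first-order formula, and every order-invariant sentence has limit probability 0 or 1 (Corollary~\ref{zero-one law}).
\item For every $\alpha > 0$, order-invariant first-order logic has a zero-one law on $G(n, n^{-\alpha})$ if and only if first-order logic has one (Corollary~\ref{graphs}).
\item An isomorphism-invariant graph property in nonuniform $\AC$ cannot pass from being unlikely to being likely at an irrational exponent (Corollary~\ref{thresholds}).
\end{itemize}

\subsection{Related work}

Baldwin and Shelah \cite{BS} extended the first-order law of \cite{SS} to signatures with several relations. Benedikt and Zhukovskii \cite{BZ} recently proved concentration results on random graphs for a real-valued logic in which, as in \cite{KW}, one aggregates over elements.

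For ordered random graphs with constant edge probability, Compton, Henson and Shelah \cite{CHS} showed that the probability of a first-order sentence need not converge. Shelah \cite{Sh96} used circuit complexity to show that the difference between the probabilities for $n$ and $n+1$ vertices nevertheless tends to 0; see also Boppana and Spencer \cite{BoS}. Section~\ref{consecutive} adapts their argument. Such a result does not say that the probabilities are close to 0 or 1.

Order-invariant first-order logic is known to collapse to first-order logic on trees \cite{BSe} and on structures of bounded tree-depth \cite{EEH}. Invariant queries are also known to be local \cite{GS, AMSS}. These results give no information about $G(n, n^{-\alpha})$ when $\alpha < 1$, since that graph has unbounded tree-width and bounded diameter.

Several tools in our proof have earlier sources. Rossman \cite{Ros08, Ros18} introduced the use of the switching lemma to count small subgraphs to which a gate is sensitive, and the study of how these families combine at AND and OR gates; see also \cite{LRR}. Friedgut \cite{Fri} exploited the orbits of edge sets in the Fourier expansion of a graph property, and showed that coarse thresholds of monotone graph properties occur only at rational exponents. Closed sets and Lemma~\ref{closure lemma} are adapted from \cite{SS}, and Lemma~\ref{moments} is a moment calculation of the kind found in \cite{Ruc}. The central new step is Lemma~\ref{all flips}. It combines the polynomial size of the circuit with the irrationality of the exponents, once for every layer of the circuit.

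\subsection{Organization}

Section~\ref{preliminaries} fixes notation and recalls the switching lemma. Section~\ref{queries} generalizes the order mean to circuits, and Section~\ref{distributions} introduces the probability distributions. Section~\ref{expressivity} gives examples which explain the form of the main result. That result is stated in Section~\ref{main section}, where its corollaries are also derived. It is proved in Section~\ref{proof section}.

\section{Preliminaries}\label{preliminaries}

\noindent
Throughout, $\sigma$ is a finite nonempty relational signature with arities between 1 and $r$. Some symbols may be declared {\em symmetric}, and a symmetric symbol of arity $k$ is interpreted as a set of $k$-element sets. Thus graphs are the structures for one symmetric binary symbol. Logarithms have base 2.

A {\em fact} over $[n]$ is a pair $(R, \bar{a})$, where $R \in \sigma$ has arity $k$ and $\bar{a}$ is a $k$-tuple from $[n]$, or a $k$-element subset of $[n]$ if $R$ is symmetric. Let $\Omega_n$ be the set of all facts over $[n]$. We identify a structure with the set of facts that hold in it, so the set $\mbW_n$ of structures with domain $[n]$ is the power set of $\Omega_n$.

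For $T \subseteq \Omega_n$ let $V(T)$ be the set of elements that occur in some fact of $T$. For $U \subseteq [n]$ let $\Omega(U)$ be the set of facts all of whose elements belong to $U$, and let $v_U(T) = |V(T) \setminus U|$. Then $|\Omega(U)| \leq |\sigma||U|^r$ and
\begin{equation}\label{additivity}
v_U(T_1 \cup T_2) = v_U(T_1) + v_{U \cup V(T_1)}(T_2).
\end{equation}
Permutations of $[n]$ act on facts and on structures. A function $g$ on $\mbW_n$ is {\em $U$-symmetric} if $g(\pi\mcA) = g(\mcA)$ whenever $\pi$ fixes $U$ pointwise.

A {\em circuit} has gates of depth 0, which are variables, negated variables or constants, and AND and OR gates of arbitrary fan-in. Its {\em size} is its number of gates. We identify a gate with the $\{0,1\}$-valued function that it computes. We need one result from circuit complexity. It is the iterated form of H{\aa}stad's switching lemma \cite{Has, LMN}.

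\begin{theor}\label{switching} {\bf (Switching lemma)}
For every $d$ there is a positive integer $D$ with the following property. Let $s \geq 2$ be an integer and let $f$ be computed by a circuit of depth at most $d$ and size at most $2^s$. Independently for each variable, leave it free with probability $s^{-D}$, and otherwise give it a uniformly random value. With probability at least $1 - 2^{-s}$, the resulting function of the free variables has a decision tree of depth at most $s$.
\end{theor}

\noindent
This follows from \cite[Lemma~4.28]{OD}, with error probability $2^{-s}$, after the circuit has been arranged in alternating layers with bottom fan-in 1.

\section{Circuit queries and their means}\label{queries}

\begin{defin}
Let $d$ and $t$ be positive integers. A {\em $(d,t)$-function} on $\mbW_n$ is a function computed by a circuit of depth at most $d$ and size at most $n^t$ whose variables are the facts in $\Omega_n$. A {\em $(d,t)$-mixture} is a convex combination of $(d,t)$-functions.
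\end{defin}

\noindent
Both classes are closed under permuting the variables and under fixing the values of some variables.

\begin{defin} {\bf (Circuit query)}
A $k$-ary {\em $(d,t)$-query} is a family of $(d,t)$-functions $f_{n, \bar{a}}$ on $\mbW_n$, given for all sufficiently large $n$ and all $\bar{a} \in [n]^k$. Its {\em mean} is
\[
F(\mcA, \bar{a}) = \frac{1}{n!} \sum_{\pi} f_{n, \pi\bar{a}}(\pi\mcA),
\]
where $\pi$ ranges over the permutations of $[n]$. The query is {\em invariant} if $f_{n, \pi\bar{a}}(\pi\mcA) = f_{n, \bar{a}}(\mcA)$ for all $n$, $\pi$, $\mcA$ and $\bar{a}$.
\end{defin}

\noindent
For fixed $\bar{a}$ the mean is a $(d,t)$-mixture, and we always have $F(\pi\mcA, \pi\bar{a}) = F(\mcA, \bar{a})$. An invariant query is equal to its mean. The invariant 0-ary queries, for all $d$ and $t$, are the isomorphism-invariant properties in nonuniform $\AC$.

\begin{lem}\label{formulas are queries}
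Let $\varphi(\bar{x})$ be a first-order formula over $\sigma \cup \{<\}$, and let $f_{n, \bar{a}}(\mcA)$ be the truth value of $\varphi(\bar{a})$ in $\mcA$ expanded by the usual order of $[n]$. This is a $(d,t)$-query for some $d$ and $t$, and its mean is the order mean of $\varphi$. It is invariant if $\varphi$ is order-invariant.
\end{lem}

\begin{pf}
Move all negations to the atomic formulas, and use one gate for every subformula and every assignment to its free variables. Quantifiers become gates of fan-in $n$, and atomic formulas with $=$ or $<$ become constants. Finally, $f_{n, \pi\bar{a}}(\pi\mcA)$ is the truth value of $\varphi(\bar{a})$ when $\mcA$ is ordered by letting $b$ precede $b'$ if $\pi b < \pi b'$.
\end{pf}

\section{Probability distributions and asymptotic equivalence}\label{distributions}

\begin{defin} {\bf (Sparse distributions)}
For each $R \in \sigma$ let $\alpha_R > 0$, and let $p_R(n) \in (0, 1)$ satisfy $p_R(n) = n^{-\alpha_R + o(1)}$. For a fact $e = (R, \bar{a})$ we write $\alpha_e = \alpha_R$ and $p_e = p_R(n)$. Let $\mbbP_n$ be the distribution on $\mbW_n$ under which each fact $e$ holds independently with probability $p_e$. We call the sequence $(\mbbP_n)$ {\em pure} if $p_R(n) = n^{-\alpha_R}$ for all $R$ and all large $n$. For a set $T$ of facts let
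\[
p(T) = \prod_{e \in T} p_e \qquad \text{and} \qquad \alpha(T) = \sum_{e \in T} \alpha_e.
\]
\end{defin}

\noindent
We always take $n$ so large that all $p_e$ are at most $1/2$. {\em Almost surely} means with probability tending to 1 as $n \to \infty$.

\begin{defin} {\bf (Noncritical exponents)}
For $K \geq 1$ let $\Delta_K$ be the least distance between an integer and a sum $\sum_R m_R \alpha_R$, where $m_R \in \mbbN$ and $1 \leq \sum_R m_R \leq K$. The exponents are {\em noncritical} if $\Delta_K > 0$ for every $K$.
\end{defin}

\noindent
With one relation symbol this says that its exponent is irrational. The next two notions are adapted from \cite{KW}, where the formulas $\theta_i$ are conjunctions of literals and the coefficients do not depend on $n$.

\begin{defin} {\bf (Asymptotic equivalence)}
A {\em basic probability formula} is an expression $\bigwedge_{i=1}^l (\theta_i(\bar{x}) \to \beta_{i,n})$, where the $\theta_i$ are first-order formulas over $\sigma$ and $\beta_{i,n} \in [0,1]$. Its value at $\bar{a}$ in $\mcA \in \mbW_n$ is the least $\beta_{i,n}$ such that $\mcA \models \theta_i(\bar{a})$, and it is 1 if there is no such $i$. It is {\em asymptotically equivalent} to the mean $F$ of a query if, for every $\varepsilon > 0$, almost surely its value is within $\varepsilon$ of $F(\mcA, \bar{a})$ for all $\bar{a}$.
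\end{defin}

\section{Expressivity}\label{expressivity}

\noindent
In this section the structures are graphs and $\alpha \in (0,1)$ is irrational.

\begin{exam}\label{example half} {\bf (A sentence which is not invariant)}
Let $\varphi$ say that the least neighbour of the first vertex precedes the least neighbour of the second vertex. In $G(n, n^{-\alpha})$ these two neighbours almost surely exist, are distinct and are not among the first two vertices. By symmetry the probability of $\varphi$ tends to $1/2$. So there is no zero-one law without invariance. The main result implies that, in almost every graph, about half of the orders satisfy $\varphi$.
\end{exam}

\begin{exam} {\bf (Atomic types do not suffice)}
If $\alpha > 1/2$, then almost surely some nonadjacent pairs of vertices have a common neighbour and others do not. Hence the formulas $\theta_i$ cannot in general be quantifier-free, even for queries that make no use of the order.
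\end{exam}

\begin{exam}\label{example density} {\bf (Testing the density)}
Consider the disjunction of $\lceil n^\alpha \rceil$ fixed edge variables. For every small $\eta > 0$ it is almost surely false in $G(n, n^{-\alpha-\eta})$ and almost surely true in $G(n, n^{-\alpha+\eta})$. Corollary~\ref{thresholds} shows that no invariant query behaves in this way.
\end{exam}

\begin{exam}\label{example size} {\bf (Polynomial size is needed)}
For a fixed graph $H$ with an edge, the property of containing $H$ has probability $1/2$ at some $p = \Theta(n^{-1/m(H)})$, where $m(H)$ is the largest ratio of edges to vertices in a subgraph of $H$. Every rational number greater than 1 is of the form $m(H)$; see \cite[Chapter~3]{JLR}. Choose graphs $H_i$ with $1/m(H_i) \to \alpha$, and let $i = i(n)$ tend to infinity slowly. Then the property of containing $H_{i(n)}$ has probability $1/2$ at some $p = n^{-\alpha + o(1)}$. It has circuits of depth 2 and size $n^{t(n)}$, where $t(n)$ tends to infinity as slowly as we like. So part~(ii) of Theorem~\ref{main theorem} fails for every size bound of the form $n^{\omega(1)}$.
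\end{exam}

\section{Closed sets and the main result}\label{main section}

\subsection{Closed sets}

\begin{defin} {\bf (Closed set)}
For $U \subseteq [n]$ and $T \subseteq \Omega_n$ let
\[
\delta_U(T) = v_U(T) - \alpha(T).
\]
The set $U$ is {\em $J$-closed} in $\mcA$ if there is no $T \subseteq \mcA \setminus \Omega(U)$ such that $|T| \leq J$ and $\delta_U(T) < 0$.
\end{defin}

\noindent
Whether $U$ is $J$-closed depends only on the facts outside $\Omega(U)$. Since $v_U(T)$ is an integer,
\begin{equation}\label{gap}
|\delta_U(T)| \geq \Delta_K \quad \text{whenever } 1 \leq |T| \leq K.
\end{equation}

A {\em complete atomic type} $q(\bar{x}, \bar{y})$ is a consistent specification of all equalities and all facts on the variables $\bar{x}\bar{y}$. If $q$ is realized in $\mcA$ by a tuple with range $U$, then the numbers $u(q) = |U|$ and $\alpha(q) = \alpha(\mcA \cap \Omega(U))$ depend only on $q$.

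\begin{defin} {\bf (Closure formulas and their coefficients)}
Let $Q(k, M)$ be the finite set of complete atomic types $q(\bar{x}, \bar{y})$ such that $|\bar{x}| = k$, $0 \leq |\bar{y}| \leq M$ and $u(q) - \alpha(q) \leq k$. For such $q$ let $\theta_q^J(\bar{x})$ be the formula
\[
\exists \bar{y} \, \big( q(\bar{x}, \bar{y}) \wedge \text{``the range of $\bar{x}\bar{y}$ is $J$-closed''} \big).
\]
If $F$ is the mean of a $k$-ary query, let
\[
\beta_{q,n} = \mbbE\big[ F(\mcA, \bar{a}) \ \big| \ \mcA \models q(\bar{a}, \bar{b}) \big],
\]
where $\mcA$ has distribution $\mbbP_n$ and $\bar{a}\bar{b}$ is a tuple from $[n]$ with the equalities prescribed by $q$.
\end{defin}

\noindent
The formula $\theta_q^J$ is first-order, because only finitely many configurations $T$ have to be excluded. By symmetry, $\beta_{q,n}$ does not depend on the choice of $\bar{a}\bar{b}$. The set $Q(0, M)$ contains the type $q_0$ without variables, and for a 0-ary query $(f_n)$ we have
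\begin{equation}\label{empty type}
\beta_{q_0, n} = \mbbP_n(f_n = 1).
\end{equation}

\subsection{The main result}

\begin{theor}\label{main theorem} {\bf (Asymptotic elimination of the order mean)}
Suppose that the exponents are noncritical. For all $d$, $t$ and $k$ there are $J$, $M$ and $c > 0$ such that the following hold for every $k$-ary $(d,t)$-query, where $F$ is its mean and $Q = Q(k, M)$.
\begin{itemize}
\item[(i)] Almost surely, every $\bar{a} \in [n]^k$ satisfies $\theta_q^J$ for some $q \in Q$, and for all $\bar{a} \in [n]^k$ and $q \in Q$,
\[
\mcA \models \theta_q^J(\bar{a}) \quad \text{implies} \quad |F(\mcA, \bar{a}) - \beta_{q,n}| \leq n^{-c}.
\]
In particular, $F$ is asymptotically equivalent to $\bigwedge_{q \in Q} (\theta_q^J(\bar{x}) \to \beta_{q,n})$.
\item[(ii)] If the query is invariant, then $\min(\beta_{q,n}, 1 - \beta_{q,n}) \leq n^{-c}$ for all $q \in Q$ and all large $n$.
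\item[(iii)] If the query is given by a first-order formula over $\sigma \cup \{<\}$ and $(\mbbP_n)$ is pure, then $|\beta_{q,n+1} - \beta_{q,n}| \leq n^{-1/2 + o(1)}$ for all $q \in Q$.
\end{itemize}
\end{theor}

\noindent
We postpone the proof to Section~\ref{proof section} and turn to the consequences.

\begin{cor}\label{zero-one law} {\bf (Elimination of the order, and the zero-one law)}
Suppose that $(\mbbP_n)$ is pure, with noncritical exponents, and let $\varphi(\bar{x})$ be order-invariant. Then there is a first-order formula $\psi(\bar{x})$ over $\sigma$ such that almost surely $\mcA \models \forall \bar{x} (\varphi(\bar{x}) \leftrightarrow \psi(\bar{x}))$. If $\varphi$ is a sentence, then $\mbbP_n(\varphi)$ converges to 0 or to 1, with error $O(n^{-c})$ for some $c > 0$.
\end{cor}

\begin{pf}
Apply the theorem to the query from Lemma~\ref{formulas are queries}, and fix $q \in Q$. By~(ii), for large $n$ the number $\beta_{q,n}$ is within $n^{-c}$ of 0 or of 1. By~(iii), it passes from one of these alternatives to the other only finitely many times. So it converges to some $\beta_q \in \{0,1\}$. Together with~(\ref{empty type}) this proves the claim about sentences.

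Let $\psi$ be the disjunction of the formulas $\theta_q^J$ with $\beta_q = 1$. The mean $F(\mcA, \bar{a})$ is the truth value of $\varphi(\bar{a})$. So by~(i), almost surely every $\bar{a}$ satisfies some $\theta_q^J$, and the truth value of $\varphi(\bar{a})$ equals $\beta_q$ for every such $q$. Then $\varphi$ and $\psi$ agree on all tuples.
\end{pf}

\begin{cor}\label{graphs} {\bf (Random graphs)}
Let $\alpha > 0$. Order-invariant first-order logic has a zero-one law on $G(n, n^{-\alpha})$ if and only if $\alpha$ is neither a rational number in $(0, 1]$ nor of the form $1 + 1/l$ with $l$ a positive integer.
\end{cor}

\begin{pf}
The excluded values are exactly those for which the first-order zero-one law fails \cite{SS, Spe}. Corollary~\ref{zero-one law} covers all irrational $\alpha$. In the remaining cases $\alpha > 1$. If $l(\alpha - 1) > 1$, then the expected number of trees with $l$ edges tends to 0, so almost surely all components have at most $l$ vertices. Such graphs have bounded tree-depth. On every class of bounded tree-depth each order-invariant sentence is equivalent to a first-order sentence \cite{EEH}, so the first-order law applies.
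\end{pf}

\begin{cor}\label{thresholds} {\bf (No thresholds at irrational exponents)}
Let $P$ be an isomorphism-invariant graph property in nonuniform $\AC$, let $\alpha > 0$ be irrational and let $0 < \varepsilon < 1/2$. There is $\eta \in (0, \alpha)$ such that, for every large $n$, the probability that $G(n,p)$ has $P$ is either less than $\varepsilon$ for all $p \in [n^{-\alpha-\eta}, n^{-\alpha+\eta}]$, or greater than $1 - \varepsilon$ for all such $p$.
\end{cor}

\begin{pf}
Suppose not. The probability is continuous in $p$, so there are $n_1 < n_2 < \ldots$ and $p_i = n_i^{-\alpha + o(1)}$ such that $G(n_i, p_i)$ has $P$ with probability in $[\varepsilon, 1 - \varepsilon]$. Let $p(n_i) = p_i$, and let $p(n) = n^{-\alpha}$ for the other $n$. This sequence contradicts part~(ii) of the theorem and~(\ref{empty type}).
\end{pf}

\begin{rem} {\bf (Directed graphical models)}
The zero-one law extends to relations that depend on each other. Consider a lifted Bayesian network as in \cite{KW}, with first-order case formulas $\chi_{R,i}$, but let $R(\bar{a})$ have probability $n^{-\alpha_{R,i}}$ when $\chi_{R,i}(\bar{a})$ holds. Assume that the positive numbers $\alpha_{R,i}$ are noncritical. Take independent auxiliary relations $R_i$ with these probabilities. Following the acyclic graph of the network, define $R(\bar{x})$ by $\bigvee_i (\chi_{R,i}(\bar{x}) \wedge R_i(\bar{x}))$. This produces the distribution of the network. Substituting the definitions into an order-invariant sentence gives an order-invariant sentence about the relations $R_i$, and Corollary~\ref{zero-one law} applies to it.
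\end{rem}

\section{Asymptotic elimination of the order mean}\label{proof section}

\noindent
We now prove Theorem~\ref{main theorem}, and we begin with an outline. Expand a circuit in the Fourier basis of $\mbbP_n$. The coefficient of a set $T$ of facts carries a factor of about $p(T)^{1/2}$. Averaging over the permutations that fix $U$ reduces the norm of the corresponding term by a further factor of about $n^{-v_U(T)/2}$. So we are led to give $T$ the weight $(p(T) \, n^{-v_U(T)})^{1/2}$, and to bound the total weight of the sets $T$ to which the circuit is sensitive.

This weight is the geometric mean of two quantities. The sum of the first is controlled by the switching lemma, and the sum of the second by counting. If $T$ has bounded size, then noncriticality forces the two quantities apart, and we gain a power of $n$. An induction over the gates extends the gain to a factor $n^{-c|T|}$ for all $T$ of polylogarithmic size. It follows that the mean is close to a polynomial of bounded degree. Finally we show that this polynomial is strongly concentrated on the event that $U$ is closed.

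\subsection{Consequences of the switching lemma}

In this subsection $\Omega$ is any finite set, and $\mcA$ is a random subset of $\Omega$ which contains each $e$ independently with probability $p_e \in (0, 1/2]$. Let
\[
\chi_e(\mcA) = \frac{\one[e \in \mcA] - p_e}{\sqrt{p_e(1 - p_e)}} \qquad \text{and} \qquad \chi_T = \prod_{e \in T} \chi_e.
\]
The $\chi_T$ form an orthonormal basis, so every real function of $\mcA$ can be written as $f = \sum_T \hat{f}(T)\chi_T$. We write $f^{=j}$ and $f^{>j}$ for the parts of this sum with $|T| = j$ and $|T| > j$. Norms are taken with respect to the distribution of $\mcA$.

\begin{defin} {\bf (Minimal flip)}
Let $f$ be $\{0,1\}$-valued and let $\mcB \subseteq \Omega$. A {\em minimal flip} of $f$ at $\mcB$ is a set $T \subseteq \Omega \setminus \mcB$ such that $f(\mcB \cup T) \neq f(\mcB)$, while $f(\mcB \cup S) = f(\mcB)$ for all $S \subsetneq T$. The set of minimal flips of size $j$ is denoted $\Min_j(f, \mcB)$. We call $e$ {\em pivotal} at $\mcB$ if $f(\mcB \cup \{e\}) \neq f(\mcB \setminus \{e\})$.
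\end{defin}

\noindent
Parts~(a) and~(b) of the next lemma are versions, for biased measures, of bounds from \cite{LMN}.

\begin{lem}\label{restrictions}
Let $f$, $s$ and $D$ be as in Theorem~\ref{switching}.
\begin{itemize}
\item[(a)] $\sum_e p_e \, \mbbP(e \text{ is pivotal at } \mcA) \leq s^D(s + |\Omega| 2^{-s})$.
\item[(b)] $\sum_{|T| \geq 8s^{D+1}} \hat{f}(T)^2 \leq 2^{1-s}$.
\item[(c)] With probability at least $1 - 2^{-s/2}$, for all $j \geq 1$ such that $|\Omega|^j \leq 2^{s/2}$,
\[
\sum_{T \in \Min_j(f, \mcA)} p(T) \leq (2s^{D+1})^j.
\]
\end{itemize}
\end{lem}

\begin{pf}
Let $\rho = s^{-D}$. Independently for each $e$, declare $e$ to be {\em free} with probability $2\rho p_e$, {\em present} with probability $(1 - \rho)p_e$, and {\em absent} otherwise. Take independent uniform signs $\xi_e \in \{-1, 1\}$. Let $\mcA$ consist of the present $e$ and of the free $e$ with $\xi_e = 1$. Then $\mcA$ has the required distribution.

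The declarations can be made in two rounds. First make each $e$ absent with probability $1 - 2p_e$, which increases neither the depth nor the size of the circuit. Then apply the restriction of Theorem~\ref{switching} to the other variables. Hence the event $E$ that the restricted function has no decision tree of depth at most $s$ satisfies $\mbbP(E) \leq 2^{-s}$.

(a) Whether $e$ is pivotal is independent of whether it is free. So the expected number of free pivotal $e$ is $2\rho$ times the sum in~(a). Outside $E$ there are at most $s$ such $e$, because the decision tree must query all of them. So the expectation is at most $s + |\Omega|2^{-s}$.

(b) We have $\chi_e = a_e + b_e\xi_e$, where $a_e$ and $b_e$ depend only on the declaration for $e$, and $b_e = \one[e \text{ is free}]/(2\sqrt{p_e(1-p_e)})$. The functions $1$, $a_e$ and $b_e\xi_e$ are orthogonal. Their squared norms are $1$, $1 - \lambda_e$ and $\lambda_e$, where $\lambda_e = \rho/(2(1-p_e)) \geq \rho/2$. Therefore
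\[
f = \sum_T \sum_{S \subseteq T} \hat{f}(T) \prod_{e \in T \setminus S} a_e \prod_{e \in S} b_e\xi_e
\]
is an orthogonal expansion. For fixed declarations, the terms with $|S| > s$ add up to the part of the restricted function that has degree greater than $s$ in the signs. This part vanishes outside $E$, and its norm with respect to the signs is always at most 1. Consequently
\[
\sum_T \hat{f}(T)^2 \, \mbbP(Y_T > s) \leq 2^{-s},
\]
where $Y_T$ is a sum of independent Bernoulli variables with means $\lambda_e$, $e \in T$. If $|T| \geq 8s^{D+1}$, then $\mbbE Y_T \geq 4s$, and Chebyshev's inequality gives $\mbbP(Y_T > s) \geq 1/2$.

(c) Let $N_j$ be the number of $T \in \Min_j(f, \mcA)$ all of whose members are free. Given $\mcA$, the $e \notin \mcA$ are free independently, with probabilities $\rho p_e/(1 - p_e) \geq \rho p_e$. So
\[
\mbbE[N_j \mid \mcA] \geq \rho^j \sum_{T \in \Min_j(f, \mcA)} p(T).
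\]
Outside $E$ we have $N_j \leq s^j$. To see this, let $T$ be counted by $N_j$ and let $S \subsetneq T$. The decision tree gives different answers for $\mcA \cup S$ and $\mcA \cup T$, so on input $\mcA \cup S$ it queries a member of $T \setminus S$. Thus $T$ can be built from $\es$ in $j$ steps, with at most $s$ choices in each step.

By Markov's inequality, $\mbbP(E \mid \mcA) \leq 2^{-s/2}$ with probability at least $1 - 2^{-s/2}$. For such $\mcA$ we get $\mbbE[N_j \mid \mcA] \leq s^j + |\Omega|^j 2^{-s/2} \leq 2s^j$, and (c) follows.
\end{pf}

\subsection{The total weight of minimal flips}

We return to $\Omega_n$ and $\mbbP_n$.

\begin{assump}
For the rest of Section~\ref{proof section} the exponents are noncritical, $d$ and $t$ are fixed, and $D$ is given by Theorem~\ref{switching}. We put
\[
s_0 = \lceil (\log n)^2 \rceil, \qquad L = 8s_0^{D+1}, \qquad \Lambda = 2L^{3(D+1)}.
\]
These numbers are bounded by fixed powers of $\log n$. When a statement holds for large $n$, the lower bound on $n$ may depend on the sequence $(\mbbP_n)$ and on constants that have been fixed, but not on the circuit, the structure or the sets involved.
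\end{assump}

\begin{defin}
Fix a circuit of depth at most $d$ and size at most $n^t$. A structure $\mcA \in \mbW_n$ is {\em tame} for this circuit if
\[
\sum_{T \in \Min_j(g, \mcB)} p(T) \leq \Lambda^j
\]
for every gate $g$, every $1 \leq j \leq L$ and every $\mcB \supseteq \mcA$ with $|\mcB \setminus \mcA| \leq L$.
\end{defin}

\begin{lem}\label{tame}
For large $n$, the probability that $\mcA$ is not tame is at most $2^{-L^2}$.
\end{lem}

\begin{pf}
For a gate $g$ and a set $S$ of at most $L$ facts, let $g_S(\mcA) = g(\mcA \cup S)$. Then $\Min_j(g, \mcA \cup S) \subseteq \Min_j(g_S, \mcA)$. Apply Lemma~\ref{restrictions}(c) to $g_S$ with $s = L^3$. This is possible for all $j \leq L$, since $n^t \leq 2^{s}$ and $|\Omega_n|^L \leq 2^{s/2}$ for large $n$. There are $2^{O(L \log n)}$ pairs $(g, S)$, and each of them fails with probability at most $2^{-L^3/2}$.
\end{pf}

\noindent
For the rest of this subsection we fix the circuit and a tame structure $\mcA$. Define
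\[
w_U(T) = \big( p(T) \, n^{-v_U(T)} \big)^{1/2}.
\]
By~(\ref{additivity}), if $T_1$ and $T_2$ are disjoint, then
\begin{equation}\label{multiplicative}
w_U(T_1 \cup T_2) = w_U(T_1) \, w_{U \cup V(T_1)}(T_2).
\end{equation}
Call a triple $(\mcB, U, j)$, where $j \geq 0$, {\em permitted} if
\[
\mcA \subseteq \mcB, \qquad |\mcB \setminus \mcA| + j \leq L \qquad \text{and} \qquad |U| + rj \leq 2rL.
\]
If $(\mcB, U, j)$ is permitted, $|T_1| = i \leq j$ and $S \subseteq T_1$, then $(\mcB, U, i)$ and $(\mcB \cup S, U \cup V(T_1), j - i)$ are permitted as well. This covers all triples that arise in the inductions below. For a gate $g$ let
\[
\Psi(g; \mcB, U, j) = \sum_{T \in \Min_j(g, \mcB)} w_U(T).
\]

\begin{lem}\label{small flips} {\bf (Flips of bounded size)}
Fix $K \geq 1$. For large $n$, every gate $g$ and every permitted triple with $1 \leq j \leq K$, we have $\Psi(g; \mcB, U, j) \leq n^{-\Delta_K/4}$.
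\end{lem}

\begin{pf}
Let $|T| = j$. The quotient of $p(T)$ by $n^{-v_U(T)}$ is $n^{\delta_U(T) + o(1)}$. By~(\ref{gap}), the smaller of these two numbers is at most $n^{-\Delta_K + o(1)}$ times the larger. So for large $n$ their geometric mean satisfies
\[
w_U(T) \leq n^{-\Delta_K/3} \big( p(T) + n^{-v_U(T)} \big).
\]
By tameness, the sum of $p(T)$ over $\Min_j(g, \mcB)$ is at most $\Lambda^K$. A set $T$ of size $j$ with $v_U(T) = v$ is obtained by choosing $v \leq rj$ elements outside $U$ and then $j$ facts on a set of at most $2rL$ elements. Hence
\[
\sum_{|T| = j} n^{-v_U(T)} \leq (rK + 1)\big(|\sigma|(2rL)^r\big)^K.
\]
Both bounds are $n^{o(1)}$, which proves the lemma.
\end{pf}

\noindent
The gain in Lemma~\ref{small flips} can be arbitrarily small when $K$ is large. The next lemma shows that, for a circuit of polynomial size, the gain in fact grows with the size of the flip.

\begin{lem}\label{all flips} {\bf (Flips of all sizes)}
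There is $c_0 > 0$, depending only on $d$, $t$ and the exponents, such that for large $n$, every gate $g$ and every permitted triple with $j \geq 1$,
\[
\Psi(g; \mcB, U, j) \leq n^{-c_0 j}.
\]
\end{lem}

\begin{pf}
We use induction on the depth of $g$, with a constant that decreases at each of the $d$ steps. A gate of depth 0 has no minimal flips of size greater than 1, so by Lemma~\ref{small flips} the constant $\Delta_1/4$ works for such gates.

Suppose that a constant $\gamma > 0$ works for all gates of smaller depth than $g$. Put
\[
K = \lceil 2t/\gamma \rceil \qquad \text{and} \qquad \gamma' = \min\big(\gamma/2, \ \Delta_K/(4K)\big).
\]
We show that $\gamma'$ works for $g$. For $j \leq K$ this follows from Lemma~\ref{small flips}. It remains to prove that $\Psi(g; \mcB, U, j) \leq n^{-\gamma j/2}$ when $j > K$. We treat an OR gate. For an AND gate, interchange the values 0 and 1.

{\em Case 1: $g(\mcB) = 0$.} Let $T \in \Min_j(g, \mcB)$. Some child $h$ of $g$ has $h(\mcB \cup T) = 1$, and all children have the value 0 at $\mcB \cup S$ whenever $S \subsetneq T$. So $T \in \Min_j(h, \mcB)$. There are at most $n^t$ children, and therefore, for $j > K$,
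\[
\Psi(g; \mcB, U, j) \leq n^{t - \gamma j} \leq n^{-\gamma j/2}.
\]

{\em Case 2: $g(\mcB) = 1$.} We prove by induction on $j \geq 1$, for all permitted triples with $g(\mcB) = 1$, that
\begin{equation}\label{case two}
\Psi(g; \mcB, U, j) \leq 2^j n^{-\gamma j}.
\end{equation}
Fix one child $h$ with $h(\mcB) = 1$. If $T \in \Min_j(g, \mcB)$, then $h(\mcB \cup T) = 0$, so $T$ includes some $T_1 \in \Min_i(h, \mcB)$ with $1 \leq i \leq j$. If $i < j$, then the minimality of $T$ implies that $g(\mcB \cup T_1) = 1$ and that $T \setminus T_1 \in \Min_{j-i}(g, \mcB \cup T_1)$. We use~(\ref{multiplicative}) and sum first over $T \setminus T_1$ and then over $T_1$. The two induction hypotheses give
\[
\Psi(g; \mcB, U, j) \leq n^{-\gamma j} + \sum_{i=1}^{j-1} n^{-\gamma i} \cdot 2^{j-i} n^{-\gamma(j-i)} \leq 2^j n^{-\gamma j}.
\]
This proves~(\ref{case two}). Since $2 \leq n^{\gamma/2}$ for large $n$, the lemma follows.
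\end{pf}

\noindent
Next we pass from minimal flips to iterated differences. Let $f$ be the output gate. For $T$ disjoint from $\mcB$ put
\[
\partial_T f(\mcB) = \sum_{S \subseteq T} (-1)^{|T \setminus S|} f(\mcB \cup S).
\]

\begin{lem}\label{differences}
For large $n$ and every permitted triple $(\mcB, U, j)$,
\[
\sum_{|T| = j, \ T \cap \mcB = \es} |\partial_T f(\mcB)| \, w_U(T) \leq (4n^{-c_0})^j.
\]
\end{lem}

\begin{pf}
We use induction on $j$. For $j = 0$ the sum is $f(\mcB) \leq 1$. Let $j \geq 1$ and suppose that $\partial_T f(\mcB) \neq 0$. Then $f(\mcB \cup S)$ is not constant as $S$ ranges over the subsets of $T$. So $T$ includes some $T_1 \in \Min_i(f, \mcB)$ with $1 \leq i \leq j$. Moreover,
\[
\partial_T f(\mcB) = \sum_{S \subseteq T_1} (-1)^{|T_1 \setminus S|} \, \partial_{T \setminus T_1} f(\mcB \cup S).
\]
By~(\ref{multiplicative}), Lemma~\ref{all flips} and the induction hypothesis for the triples $(\mcB \cup S, U \cup V(T_1), j - i)$, the sum in the lemma is at most
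\[
\sum_{i=1}^j n^{-c_0 i} \, 2^i \, (4n^{-c_0})^{j-i} = (4n^{-c_0})^j \sum_{i=1}^j 2^{-i} \leq (4n^{-c_0})^j.
\]
\end{pf}

\subsection{The Fourier expansion of a symmetric mixture}

\begin{prop}\label{decay}
Let $c_1 = c_0/2$ and fix $J \geq 0$. For large $n$, every $U \subseteq [n]$ with $|U| \leq L$ and every $U$-symmetric $(d,t)$-mixture $g$,
\[
\|g^{>J}\|_2 \leq 2n^{-c_1(J+1)}.
\]
\end{prop}

\begin{pf}
Let $\Pi$ be the operator that averages a function over the permutations fixing $U$ pointwise. These permutations preserve $\mbbP_n$ and permute the $\chi_T$ of each size. So $\Pi$ does not increase norms, and it commutes with the maps $f \mapsto f^{=j}$. Since $g = \Pi g$, the triangle inequality shows that it suffices to treat $g = \Pi f$, where $f$ is a $(d,t)$-function.

Lemma~\ref{restrictions}(b), with $s = s_0$, gives $\|g^{>L}\|_2^2 \leq 2^{1 - s_0}$. This is eventually smaller than every fixed power of $n$. So it is enough to prove that
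\begin{equation}\label{level bound}
\|g^{=j}\|_2 \leq n^{-c_1 j} \quad \text{for } 1 \leq j \leq L.
\end{equation}
Let $|T| = j$. By taking the expectation over the facts in $T$ first, we get
\begin{align*}
\hat{f}(T) &= \prod_{e \in T} \sqrt{p_e(1 - p_e)} \cdot \mbbE\big[\partial_T f(\mcA \setminus T)\big] \\
&= \prod_{e \in T} \sqrt{\frac{p_e}{1 - p_e}} \cdot \mbbE\big[\one[T \cap \mcA = \es] \, \partial_T f(\mcA)\big].
\end{align*}
As $p_e \leq 1/2$, it follows that
\[
\sum_{|T| = j} |\hat{f}(T)| \, n^{-v_U(T)/2} \leq 2^j \, \mbbE \sum_{|T| = j, \ T \cap \mcA = \es} |\partial_T f(\mcA)| \, w_U(T).
\]
If $\mcA$ is tame, then $(\mcA, U, j)$ is permitted, and Lemma~\ref{differences} bounds the inner sum by $(4n^{-c_0})^j$. For every $\mcA$ the inner sum is at most $(2|\Omega_n|)^j$. By Lemma~\ref{tame}, the structures that are not tame therefore contribute at most
\[
2^{-L^2}(2|\Omega_n|)^j \leq (2^{1-L}|\Omega_n|)^j \leq (4n^{-c_0})^j
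\]
to the expectation. Hence
\begin{equation}\label{weighted sum}
\sum_{|T| = j} |\hat{f}(T)| \, n^{-v_U(T)/2} \leq 2(8n^{-c_0})^j.
\end{equation}

If the orbit of $T$ has $N$ members, then $\|\Pi\chi_T\|_2 = N^{-1/2}$. With $v = v_U(T) \leq rj$ we have $N \geq \binom{n - |U|}{v} \geq (n/(2rL))^v$. So~(\ref{weighted sum}) gives
\[
\|g^{=j}\|_2 \leq \sum_{|T| = j} |\hat{f}(T)| \, \|\Pi\chi_T\|_2 \leq 2\big(8(2rL)^{r/2} n^{-c_0}\big)^j.
\]
Since $L = n^{o(1)}$, this implies~(\ref{level bound}) for large $n$.
\end{pf}

\noindent
With $J = 0$ the proposition says that
\begin{equation}\label{variance}
\|g - \mbbE g\|_2 \leq 2n^{-c_1}.
\end{equation}
This is enough for sentences. To handle all $n^k$ tuples of parameters at once we need much smaller error probabilities, and for this we use closed sets.

\subsection{Concentration over closed sets}

\begin{lem}\label{closure lemma}
Fix $J \geq 1$.
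\begin{itemize}
\item[(a)] For fixed $u$, the probability that a given set $U$ with $|U| \leq u$ is $J$-closed tends to 1, uniformly in $U$.
\item[(b)] For every $k$ there is $M$ such that, almost surely, every $U_0 \subseteq [n]$ with $|U_0| \leq k$ is included in a $J$-closed set $U$ with $|U \setminus U_0| \leq M$ and $|U| - \alpha(\mcA \cap \Omega(U)) \leq k$.
\end{itemize}
\end{lem}

\begin{pf}
If $|U|$ and $|T|$ are bounded, then there are $O(n^v)$ sets $T$ with $v_U(T) = v$. So the probability that $\mcA$ includes a set $T$ of a given bounded size with $\delta_U(T) \leq -x$ is at most $n^{-x + o(1)}$. By~(\ref{gap}), part~(a) follows by taking $x = \Delta_J$.

For~(b), let $l = \lceil (k+1)/\Delta_J \rceil$ and $M = rJl$. Start from $U_0$. As long as $U_{i-1}$ is not $J$-closed, choose a set $T_i$ that witnesses this, and put $U_i = U_{i-1} \cup V(T_i)$. The $T_i$ are disjoint, since $T_i \subseteq \Omega(U_i) \setminus \Omega(U_{i-1})$. By~(\ref{additivity}) and~(\ref{gap}),
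\[
\delta_{U_0}(T_1 \cup \ldots \cup T_i) \leq -i\Delta_J.
\]
There are $O(n^k)$ choices of $U_0$. So the probability that $l$ steps are possible for some $U_0$ is at most $n^{-1 + o(1)}$. If the process stops after $i < l$ steps, then $U = U_i$ is $J$-closed, $|U \setminus U_0| \leq M$, and
\[
|U| - \alpha(\mcA \cap \Omega(U)) \leq |U_0| + \delta_{U_0}(T_1 \cup \ldots \cup T_i) \leq k.
\]
\end{pf}

\begin{defin}
A set $T$ of facts is {\em safe over $U$} if $T \cap \Omega(U) = \es$ and $\delta_U(S) \geq 0$ for all $S \subseteq T$. Let $H(U, J)$ be the space of $U$-symmetric functions that are linear combinations of the $\chi_T$ with $T$ safe over $U$ and $|T| \leq J$.
\end{defin}

\begin{lem}\label{moments}
Fix $J \geq 1$, $u$ and an even $\ell \geq 2$. There is a constant $C_\ell$ such that, for large $n$, we have $\|h\|_\ell \leq C_\ell \|h\|_2$ whenever $|U| \leq u$ and $h \in H(U, J)$.
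\end{lem}

\begin{pf}
The space $H(U, J)$ has an orthonormal basis consisting of the functions $Z_O = |O|^{-1/2} \sum_{T \in O} \chi_T$, where $O$ ranges over the orbits of safe sets of size at most $J$. The number of orbits is bounded, so it suffices to show that $\mbbE Z_O^\ell$ is bounded. Let $v$ be the common value of $v_U(T)$ for $T \in O$. Then $|O|$ is at least a positive constant times $n^v$.

Consider $T_1, \ldots, T_\ell \in O$ with union $T^*$, and let $v^* = v_U(T^*)$. For $e \in T^*$ let $\mu_e$ be the number of $i$ with $e \in T_i$. For $x \in V(T^*) \setminus U$ let $\mu_x$ be the number of $i$ with $x \in V(T_i)$. The expectation of $\chi_{T_1} \cdots \chi_{T_\ell}$ vanishes unless all $\mu_e \geq 2$, so assume that this holds. Then also all $\mu_x \geq 2$. Since $\mbbE\chi_e^2 = 1$ and $|\chi_e| \leq p_e^{-1/2}$,
\[
\big|\mbbE[\chi_{T_1} \cdots \chi_{T_\ell}]\big| \leq \prod_{e \in T^*} p_e^{-(\mu_e - 2)/2} = \prod_{i=1}^\ell p(S_i)^{-1/2},
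\]
where $S_i$ is the set of facts of $T_i$ that belong to at least two of $T_1, \ldots, T_{i-1}$.

By safety and~(\ref{gap}), either $S_i = \es$ or $\delta_U(S_i) \geq \Delta_J$. In both cases $p(S_i)^{-1} \leq n^{v_U(S_i)}$ for large $n$. An element $x \in V(T^*) \setminus U$ belongs to $V(S_i)$ for at most $\mu_x - 2$ indices $i$. Hence
\[
\sum_i v_U(S_i) \leq \sum_x (\mu_x - 2) = \ell v - 2v^*,
\]
and the expectation has absolute value at most $n^{\ell v/2 - v^*}$. The number of tuples $(T_1, \ldots, T_\ell)$ with a given $v^*$ is at most a constant times $n^{v^*}$, and $v^*$ is bounded. So the sum of all the expectations is at most a constant times $n^{\ell v/2}$, hence at most a constant times $|O|^{\ell/2}$.
\end{pf}

\begin{prop}\label{concentration}
Let $c = c_1/2$, fix $k$, and let $J = \lceil (k+2)/c_1 \rceil$. For every fixed $u$ the following holds for large $n$. If $|U| \leq u$ and $g$ is a $U$-symmetric $(d,t)$-mixture that does not depend on the facts in $\Omega(U)$, then
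\[
\mbbP_n\big( U \text{ is $J$-closed and } |g - \mbbE g| > n^{-c} \big) \leq n^{-k-1}.
\]
\end{prop}

\begin{pf}
Write $g - \mbbE g = h + g^{>J}$, where $h = g^{=1} + \ldots + g^{=J}$. By Proposition~\ref{decay} and Chebyshev's inequality,
\begin{equation}\label{high part}
\mbbP_n\big(|g^{>J}| > n^{-c}/2\big) \leq 16n^{2c - 2c_1(J+1)} \leq 16n^{-2k-4}.
\end{equation}
By~(\ref{variance}) we have $\|h\|_2 \leq 2n^{-2c}$.

The function $h$ has a unique expansion in the monomials $\one[T \subseteq \mcA]$. Only sets $T$ with $|T| \leq J$ and $T \cap \Omega(U) = \es$ occur in it, and the coefficients are constant on orbits. Let $h'$ be obtained by deleting the monomials for which $T$ is not safe over $U$. Subsets of safe sets are safe, so $h' \in H(U, J)$.

Let $E$ be the event that $U$ is $J$-closed. On $E$ all deleted monomials vanish, so there $h = h'$. The Cauchy--Schwarz inequality and Lemma~\ref{moments} give
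\[
\|h'\|_2^2 \leq \|h\|_2^2 + \|h'\|_4^2 \, (1 - \mbbP_n(E))^{1/2} \leq \|h\|_2^2 + C_4^2 \, (1 - \mbbP_n(E))^{1/2} \, \|h'\|_2^2.
\]
By Lemma~\ref{closure lemma}(a), $\mbbP_n(E) \to 1$. So $\|h'\|_2 \leq 2\|h\|_2 \leq 4n^{-2c}$ for large $n$. Choose an even $\ell$ with $c\ell \geq k + 2$. By Markov's inequality and Lemma~\ref{moments},
\[
\mbbP_n\big(E \text{ and } |h| > n^{-c}/2\big) \leq \mbbP_n\big(|h'| > n^{-c}/2\big) \leq (8C_\ell n^{-c})^\ell = O(n^{-k-2}).
\]
Together with~(\ref{high part}) this proves the proposition.
\end{pf}

\noindent
It is important that $J$ does not depend on $u$, because the size of the closed sets will depend on $J$.

\medskip

\begin{pf}[Proof of parts (i) and (ii) of Theorem~\ref{main theorem}]
Take $c$ and $J$ from Proposition~\ref{concentration}, and then take $M$ from Lemma~\ref{closure lemma}(b). By that lemma, almost surely every $\bar{a} \in [n]^k$ satisfies $\theta_q^J$ for some $q \in Q$.

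Fix $q \in Q$ and a tuple $\bar{a}\bar{b}$ with the equalities prescribed by $q$. Let $U$ be its range, so $|U| \leq k + M$. Let $B \subseteq \Omega(U)$ be the set of facts that $q(\bar{a}, \bar{b})$ declares to be true, and put
\[
g(\mcA) = F\big((\mcA \setminus \Omega(U)) \cup B, \ \bar{a}\big).
\]
Then $g$ is a $U$-symmetric $(d,t)$-mixture that does not depend on $\Omega(U)$. Moreover $\mbbE g = \beta_{q,n}$, and $g(\mcA) = F(\mcA, \bar{a})$ if $\mcA \models q(\bar{a}, \bar{b})$.

The event $\mcA \models q(\bar{a}, \bar{b})$ has probability at most $n^{-\alpha(q) + o(1)}$. It depends only on the facts in $\Omega(U)$, so it is independent of the event in Proposition~\ref{concentration}. Hence the probability that $\mcA \models q(\bar{a}, \bar{b})$, that $U$ is $J$-closed and that $|F(\mcA, \bar{a}) - \beta_{q,n}| > n^{-c}$ is at most $n^{-\alpha(q) - k - 1 + o(1)}$. There are at most $n^{u(q)}$ choices of $\bar{a}\bar{b}$, we have $u(q) - \alpha(q) \leq k$, and $Q$ is finite. So the implication in~(i) fails with probability at most $n^{-1 + o(1)}$.

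If the query is invariant, then $g$ takes only the values 0 and 1. Its variance is then $\beta_{q,n}(1 - \beta_{q,n})$, and by~(\ref{variance}) this is at most $4n^{-4c}$. Part~(ii) follows.
\end{pf}

\subsection{Consecutive domain sizes}\label{consecutive}

It remains to compare $\beta_{q,n}$ and $\beta_{q,n+1}$. This is the only place where we need the query to come from a formula. The first half of the argument follows the idea of \cite{Sh96, BoS}, which is to regard a subset of the domain as the input of a circuit.

\medskip

\begin{pf}[Proof of part (iii) of Theorem~\ref{main theorem}]
Let the query be given by $\varphi(\bar{x})$. Fix $q$, $\bar{a}\bar{b}$, $U$ and $B$ as in the previous proof, with $U = [u]$. For an integer $m \geq u$ and a large real $\tau$, consider the following random ordered structure on $[m]$. Its facts in $\Omega(U)$ are those of $B$, every other fact $e$ holds independently with probability $\tau^{-\alpha_e}$, and the order is uniformly random and independent of the facts. Let $\beta(m, \tau)$ be the probability that it satisfies $\varphi(\bar{a})$. Since $(\mbbP_n)$ is pure, $\beta_{q,n} = \beta(n, n)$ for large $n$.

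First we change the size of the domain. Let $N = n - u$, and take the random ordered structure with $m = u + 2N$ and $\tau = n$. For $X \subseteq [m] \setminus U$ let $h(X)$ be the truth value of $\varphi(\bar{a})$ with all quantifiers relativized to $U \cup X$. For fixed $X$ with $|X| \geq N$, the expectation of $h(X)$ is $\beta(u + |X|, n)$.

For a fixed ordered structure, $h$ is computed from the $2N$ membership variables of $X$ by a circuit of bounded depth and polynomial size. Let $X$ be uniformly random. By Lemma~\ref{restrictions}(a), with all probabilities equal to $1/2$ and $s = s_0$, the expected number of pivotal elements is at most $(\log n)^{O(1)}$. Count only the pivotal elements outside $X$, and only when $|X| = N$. Averaging over the ordered structure then gives
\[
\mbbP(|X| = N) \cdot N \cdot |\beta(n+1, n) - \beta(n, n)| \leq (\log n)^{O(1)}.
\]
Since $\mbbP(|X| = N) \geq 1/(2\sqrt{N})$, we get $|\beta(n+1, n) - \beta(n, n)| \leq n^{-1/2 + o(1)}$.

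Next we change the probabilities. Fix an order of $[n+1]$. The truth value of $\varphi(\bar{a})$ is then a function $f$ of the facts outside $\Omega(U)$, computed by a circuit of bounded depth and polynomial size. Its expectation is multilinear in the probabilities $\tau^{-\alpha_e}$. So for $\tau \in [n, n+1]$,
\[
\Big| \frac{d}{d\tau} \mbbE f \Big| \leq \sum_e \frac{\alpha_e}{\tau} \, \tau^{-\alpha_e} \, \mbbP(e \text{ is pivotal}) \leq \frac{(\log n)^{O(1)}}{n},
\]
again by Lemma~\ref{restrictions}(a). Integrating over $\tau$ and averaging over the order gives $|\beta(n+1, n+1) - \beta(n+1, n)| \leq n^{-1 + o(1)}$. The two estimates together prove~(iii).
\end{pf}

\section{Conclusion}

\noindent
We have treated the dependence of a formula on a linear order as an aggregation, and we have shown that this aggregation can be asymptotically eliminated in sparse random structures with noncritical exponents. What remains is a case distinction over finitely many first-order descriptions of closed sets. For order-invariant formulas the values in the case distinction converge to 0 or 1. So the zero-one law of Shelah and Spencer holds for order-invariant first-order logic, and almost surely this logic defines the same relations as first-order logic.

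For graphs and $0 < \alpha < 1$, the irrationality of $\alpha$ is necessary by \cite{SS}. Examples~\ref{example half} and~\ref{example size} show that invariance and polynomial size cannot be dropped either. The proof needs every relation to be sparse. A relation of constant density has exponent 0, which makes $\Delta_1 = 0$, so our results make no claim about signatures in which sparse and dense relations occur together. It would also be interesting to know whether the coefficients $\beta_{q,n}$ can fail to converge, for pure distributions with noncritical exponents, when the formula is not order-invariant.

\end{document}
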